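\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\anc}{\mathit{anc}}

\title{\bf Decremental $2$-Edge- and $2$-Vertex-Connectivity\\ in Directed Graphs in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to maintain the $2$-edge-connected blocks of a directed graph with $n$ vertices and $m$ edges, under an arbitrary sequence of edge deletions, in $m^{1+o(1)}$ total time. The algorithm is randomized and succeeds with high probability. Between deletions it can:
\begin{itemize}
\item Decide in constant time whether two vertices are $2$-edge-connected, and name a separating edge if they are strongly connected but not $2$-edge-connected.
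\item List all the $2$-edge-connected blocks in $O(n)$ time.
\item Decide in $O(\log n)$ time whether two vertices are $2$-vertex-connected, again with a witness.
\end{itemize}
The best previous total time was $O(mn\log n)$. A bound of $n^{2+o(1)}$ was known for edge connectivity, but only if two fixed spanning trees are protected from deletion. Our bound is optimal up to the $m^{o(1)}$ factor.
\end{abstract}

\section{Introduction}

A dynamic graph algorithm keeps the answer to a problem up to date while the graph changes. It is \emph{incremental} if edges are only inserted, and \emph{decremental} if they are only deleted. In both cases the usual measure is the total time over the whole update sequence, and the goal is a bound close to the time needed to read the graph. For directed graphs (digraphs) this goal has been met for few problems, the main one being the maintenance of strongly connected components (SCCs). Here we meet it for the next level of connectivity, under deletions.

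Let $G=(V,E)$ be a digraph with $n$ vertices and $m$ edges, and let $\lambda_G(u,v)$ be the maximum number of edge-disjoint paths from $u$ to $v$. Two vertices $u,v$ are \emph{$2$-edge-connected} if $\lambda_G(u,v)\ge2$ and $\lambda_G(v,u)\ge 2$. This is an equivalence relation. As in~\cite{GIP16} we call its classes the \emph{$2$-edge-connected blocks}, or just \emph{blocks}; recent papers call them components. The vertices are \emph{$2$-vertex-connected} if there are two internally vertex-disjoint paths in each direction. A \emph{separating edge} for $u$ and $v$ is an edge that lies on every path from $u$ to $v$, or on every path from $v$ to $u$. A \emph{separating vertex} is a vertex other than $u,v$ with the same property.

The paths that hold a block together may run far outside it, so one cannot cut a digraph at a separating edge and forget the other side. This is what distinguishes blocks from maximal $2$-edge-connected subgraphs. The standard way to capture these outside paths is the dominator tree, but dominator trees are expensive to maintain. Under the online matrix-vector conjecture, a partially dynamic dominator tree with fast parent queries needs $(mn)^{1-o(1)}$ total time~\cite{GHIKP}. Our algorithm shows that this barrier does not extend to the decremental maintenance of blocks.

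\paragraph{Our Results.}
We maintain the blocks of any digraph through any sequence of edge deletions in $m^{1+o(1)}$ total time (Theorem~\ref{thm:blocks}). Within the same total time we support these queries (Theorem~\ref{thm:queries}):
\begin{itemize}
\item Are $u$ and $v$ $2$-edge-connected? This takes $O(1)$ time. A negative answer comes with a separating edge, unless $u$ and $v$ are not strongly connected.
\item What are the blocks? This takes $O(n)$ time.
\item Are $u$ and $v$ $2$-vertex-connected? This takes $O(\log n)$ time. A negative answer comes with a separating edge or vertex, with the same exception.
\end{itemize}
The main ingredient is a decremental algorithm that maintains, also in almost-linear time, the vertices that have two disjoint paths from a given source (Theorem~\ref{thm:single}).

Our algorithms are Monte Carlo, and we analyze them for a fixed sequence of deletions. The yes/no answers and the blocks are determined by the graph alone. Hence the guarantees also hold against an adversary that chooses deletions after seeing these answers, as long as it does not use the witnesses. We do not treat connectivity three or higher.

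\paragraph{Related Work.}
In a static digraph the blocks can be found in linear time~\cite{GILP}, and so can the $3$-edge-connected ones~\cite{GIK}; see~\cite{GKKPP} for higher connectivity. Georgiadis, Italiano and Parotsidis~\cite{GIP16} gave the first dynamic algorithm, which handles insertions in $O(mn)$ total time. For deletions, Georgiadis, Hansen, Italiano, Krinninger and Parotsidis~\cite{GHIKP} obtained $O(mn\log n)$ total time for both edge and vertex connectivity. Georgiadis, Giannis and Italiano~\cite{GGI} improved the incremental bound to $O(n^2\log n)$. They also gave a decremental algorithm with total time $n^{2+o(1)}$, for a strongly connected digraph in which a fixed spanning tree of $G$ and one of its reverse are never deleted. To our knowledge, no subquadratic decremental bound was known even for sparse digraphs.

SCCs can be maintained under deletions in near-linear expected time~\cite{BPW}, and in deterministic almost-linear time under either insertions~\cite{CKLMP} or deletions~\cite{vdB}. For a static digraph, a global minimum cut can be approximated~\cite{Quanrud}, and even computed exactly~\cite{FLSW}, in almost-linear time.

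\paragraph{Our Techniques.}
We need to notice when a set of vertices is left with a single in-neighbor. We borrow the outline of Quanrud's static \emph{shrink-wrapping}~\cite{Quanrud}: sample terminals, give each vertex a small supply proportional to its degree (compare~\cite{Cen}), and halve the terminals repeatedly, while a flow computation confines the relevant cuts to ever smaller subgraphs.

To make this decremental we replace each flow computation by the descent of a convex function, with steps supplied by the min-ratio cut data structure of van den Brand et al.~\cite{vdB}. In contrast to their interior point method, our barrier weight is fixed, since the small supplies absorb the resulting error. One budget then pays for the descent and for the growth of the subgraphs. The budget also survives contractions, which we need because the algorithm must continue after each cut is found.

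To pass from one source to all blocks, we contract the sides of the cuts, in the spirit of the auxiliary graphs of~\cite{GILP}, and watch each block from a random root, as Roditty and Zwick~\cite{RZ} do for SCCs. We locate cuts by the local search of~\cite{Forster}, which builds on~\cite{CHILP}. An edge of $G$ may be relevant to many blocks, so we represent groups of edges implicitly by a circuit of OR gates.

\section{Weak sets and balanced potentials}
\label{sec:prelim}

Graphs may have loops and parallel edges. We assume that the input has no isolated vertices and that $\log m=O(\log n)$. \emph{With high probability} means with probability $1-m^{-c}$, for any constant $c$ chosen in advance. In this section and the next, $G$ is any digraph of size $m^{O(1)}$.

\subsection{Weak sets and reductions}

Fix a set $R$ of \emph{roots}, and discard the edges that enter $R$. A vertex is \emph{reachable} if some root reaches it. A vertex $v\notin R$ is \emph{$2$-reachable} if there are two paths from different roots to $v$ that share only $v$. Let $N^-(Y)$ be the set of vertices outside $Y$ that have an edge into $Y$. A nonempty set $Y\subseteq V\setminus R$ is \emph{weak} if $|N^-(Y)|\le1$. By Menger's theorem, $v$ is $2$-reachable if and only if it lies in no weak set. A vertex $c$ \emph{dominates} $v$ if all paths from $R$ to $v$ contain $c$.

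We always delete the edges whose tails are unreachable. They lie on no path from $R$, so this is harmless, and it leaves the unreachable vertices isolated.

A \emph{reduction} of $G$ consists of a set of reachable vertices, called \emph{active}, that includes $R$, and an active \emph{anchor} $\anc(x)$ for each inactive vertex $x$ (an isolated vertex needs none). Writing $D(a)$ for the set of inactive vertices anchored at $a$, we require
\begin{equation}\label{eq:red}
N^-_G(D(a))\subseteq\{a\}\qquad\text{for every active }a.
\end{equation}
Thus $a$ dominates $D(a)$. Put $\anc(a)=a$ for active $a$. The \emph{reduced graph} $H$ has the active vertices, and an edge $(\anc(x),y)$ for each edge $(x,y)$ of $G$ with $y$ active. To \emph{contract} an edge $(a,w)$ of $H$ is to make $a$ the tail of all edges leaving $w$, and then to delete $w$ and the edges entering it.

\begin{lemma}\label{lem:red}
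(i) All active vertices are reachable in $H$. The $2$-reachable vertices of $G$ are exactly those of $H$.
(ii) If $Y$ is weak in $H$, then $N^-_H(Y)=\{a\}$ for some $a$. Anchoring $Y$ and all $D(y)$, $y\in Y$, at $a$ gives a reduction, whose reduced graph arises from $H$ by $|Y|$ contractions of edges leaving $a$.
\end{lemma}
\begin{proof}
Consider a path of $G$ between active vertices. By~\eqref{eq:red}, the inactive vertices that follow an active vertex $a$ on it lie in $D(a)$. So its active vertices form a path of $H$. Conversely, an edge $(a,y)$ of $H$ comes from an edge $(x,y)$ with $x$ reachable, and so it lifts to a path from $a$ to $y$ with interior in $D(a)$. The sets $D(a)$ are disjoint, so disjoint paths correspond to disjoint paths in both directions. An inactive vertex is isolated or lies in a weak set $D(a)$. This proves (i).

By (i), $Y$ has an in-neighbor $a$, and $a$ reaches all of $Y$ inside $Y\cup\{a\}$. The set $Y\cup D(a)\cup\bigcup_{y\in Y}D(y)$ has no in-neighbor in $G$ other than $a$, which gives~\eqref{eq:red}. Contract the vertices of $Y$ in breadth-first order from $a$.
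\end{proof}

The reduction kept by our algorithm will depend on its random choices. The next lemma shows that its minimal weak sets come from a short list that does not.

\begin{lemma}\label{lem:canonical}
Let $Y$ be an inclusion-minimal weak set of $H$, with in-neighbor $a$. Then $Y$ lies in an SCC $C$ of $G-a$, and consists of the vertices of $C$ that are dominated in $G$ by no other vertex of $C$. Hence, over all reductions of $G$, there are at most $|V|^2$ such sets.
\end{lemma}
\begin{proof}
A source SCC of $H[Y]$ is weak, so $H[Y]$ is strongly connected. Lifting paths shows that $Y$ lies in one SCC $C$ of $G-a$. Both $D(a)$ and $Y\cup D(a)\cup\bigcup_{y\in Y}D(y)$ have no in-neighbor but $a$. Therefore $C\subseteq Y\cup\bigcup_{y\in Y}D(y)$, and each vertex of $C\setminus Y$ is dominated by a vertex of $Y$.

Suppose that $c\in C$ dominates $y\in Y$, with $c\ne y$. Then $c'=\anc(c)\in Y$ dominates $y$ too. We have $c'\neq y$, because two distinct reachable vertices cannot dominate each other. By lifting, $c'$ dominates $y$ in $H$. Let $Y'$ be the set of vertices of $Y\setminus\{c'\}$ that are unreachable in $H-c'$; it contains $y$. Every path from $R$ to $c'$ meets $a$ first, so $a$ is reachable in $H-c'$. Hence $N^-_H(Y')\subseteq\{c'\}$, contrary to the minimality of $Y$.
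\end{proof}

\subsection{Decremental SCCs and min-ratio cuts}

We use two deterministic data structures of van den Brand et al.

\begin{theorem}[\cite{vdB}]\label{thm:scc}
In a digraph with $N$ vertices and edges that undergoes edge deletions, the SCCs, and the set of vertices reachable from a fixed source, can be maintained explicitly in $N^{1+o(1)}$ total time.
\end{theorem}

The second one works on an undirected graph with at most $M$ vertices and edges. The graph has edge weights $u_e\in[1,M^{O(1)}]$, a \emph{gradient} $\gamma\in\mathbb R^V$ whose entries sum to zero, and vertex potentials. Write $\gamma(Z)$ for the total gradient of a vertex set $Z$, and $u(\partial Z)$ for the weight of the edges that cross it. An \emph{update} inserts a vertex, inserts or deletes an edge, or moves some gradient from one vertex to another.

\begin{theorem}[min-ratio cuts \cite{vdB}]\label{thm:ratio}
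For some $\alpha=M^{o(1)}$ and any given $\zeta>0$, there is a data structure with $M^{o(1)}$ amortized time per operation that supports updates, queries for the potential of a vertex, and the following.
\begin{enumerate}
\item[(a)] After each update it holds an implicit vertex set $C$, and reports $\gamma(C)\le0$ and a number $b\ge u(\partial C)$ such that $\gamma(C)/b\le\gamma(Z)/(\alpha\,u(\partial Z))$ for all $Z$ with $u(\partial Z)>0$.
\item[(b)] Given $0<\eta\le1/b$, it raises the potentials of $C$ by $\eta$. It then returns a set of edges that includes each edge $e$ whose potential difference has changed by at least $\zeta/u_e$ since $e$ was last inserted or returned. Any $t$ such steps return $tM^{o(1)}/\zeta$ edges in total, and listing these costs $M^{o(1)}$ time per edge.
\end{enumerate}
\end{theorem}

\subsection{Balanced potentials}

Fix $0<\mu\le1\le K$. A \emph{network} is a digraph with a \emph{ground} node $g$. Each arc $e=(p,q)$ has a capacity $c_e\in(0,K]$ and an offset $o_e\in\{0,1\}$; the offset is $0$ unless stated otherwise. Each node has a \emph{potential} $y(\cdot)$, with $y(g)=0$. The \emph{tension} of $e$ is $\Delta_e=y(q)-y(p)+o_e$, and
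\[
\cost(y)=\sum_e c_e\max\{\Delta_e,0\}.
\]
We smooth this function. The \emph{slack} and the \emph{flow} of $e$ at tension $\Delta$ are
\[
\sigma_e(\Delta)=\min\Big\{1,\ \frac{\mu}{c_e+\mu}+\max\{-\Delta,0\}\Big\},\qquad x_e(\Delta)=\frac{\mu}{\sigma_e(\Delta)}-\mu .
\]
We write $\sigma_e$ and $x_e$ for their values at $\Delta_e$. Directly from the definition,
\begin{equation}\label{eq:flow}
0\le x_e\le c_e,\qquad x_e=c_e\ \text{ if }\Delta_e\ge0,\qquad x_e\le\mu/|\Delta_e|\ \text{ if }\Delta_e<0 .
\end{equation}
Let $\psi_e(\Delta)=\int_0^\Delta x_e$, let $\Phi(y)=\sum_e\psi_e(\Delta_e)$, and let $L=\ln(1+K/\mu)$. Integrating gives
\begin{equation}\label{eq:psi}
-\mu L\ \le\ \psi_e(\Delta)-c_e\max\{\Delta,0\}\ \le\ 0 .
\end{equation}
For a node set $Z$, let $x^{\rm in}(Z)$ and $x^{\rm out}(Z)$ be the total flow on the arcs that enter and leave it. The potentials are \emph{balanced} if, for every $Z$,
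\begin{equation}\label{eq:bal}
|x^{\rm in}(Z)-x^{\rm out}(Z)|\ \le\ \frac1{100}\sum_{e\text{ crossing }Z}(x_e+\mu).
\end{equation}

\begin{lemma}\label{lem:balance}
Suppose that an initially empty network undergoes at most $M$ insertions and deletions of nodes and arcs, where each new node has a prescribed potential and $K,1/\mu\le M^{O(1)}$. There is a procedure $\mathsf{Balance}$, to be called after any of these updates, that makes the potentials balanced without increasing $\Phi$. It also keeps an explicit estimate of each tension, with error at most $1/40$. If all calls together decrease $\Phi$ by $D$, then the total time is $(M+D/\mu)M^{o(1)}$.
\end{lemma}
\begin{proof}
Put $\kappa=1/(200\alpha)$ and $\zeta=\kappa/16$. For each arc we store a recent tension, which serves as the estimate, together with the corresponding slack $\tilde\sigma_e$ and flow $\tilde x_e$. We apply Theorem~\ref{thm:ratio} with weights $u_e=1/\tilde\sigma_e\in[1,1+K/\mu]$ and gradient $\gamma(Z)=(\tilde x^{\rm in}(Z)-\tilde x^{\rm out}(Z))/\mu$. Whenever an arc is returned, we refresh its stored values, reinsert it and adjust the gradient. So each estimate has error at most $\zeta\tilde\sigma_e\le1/40$. Since slack is a $1$-Lipschitz function of tension, $|\sigma_e-\tilde\sigma_e|\le\zeta\tilde\sigma_e$. Prescribed potentials are realized by storing a fixed additive correction with each node, and all potentials are read relative to $g$.

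While $\gamma(C)/b\le-\kappa$, we raise $C$ by $\eta=\kappa/(16b)$. An arc crossing $C$ has $u_e\le b$, so its tension changes by at most $\kappa\tilde\sigma_e/16$. Throughout the step, then, $|\sigma_e-\tilde\sigma_e|\le\kappa\tilde\sigma_e/8$, and so $|x_e-\tilde x_e|\le\mu\kappa u_e/4$. The derivative of $\Phi$ along the step is $x^{\rm in}(C)-x^{\rm out}(C)$. Hence $\Phi$ changes by at most
\[
\mu\eta\,\big(\gamma(C)+\kappa b/4\big)\ \le\ -\tfrac34\,\mu\eta\kappa b\ =\ -\tfrac{3}{64}\,\mu\kappa^2 .
\]
There are thus $O(D/(\mu\kappa^2))$ steps, and the time bound follows.

When the loop ends, part (a), applied to $Z$ and its complement, gives $|\gamma(Z)|\le u(\partial Z)/200$. Also $|x_e-\tilde x_e|\le2\zeta\mu u_e$ and $\mu u_e\le(1+\zeta)(x_e+\mu)$. Since $(1/200+2\zeta)(1+\zeta)<1/100$, we obtain~\eqref{eq:bal}.
\end{proof}

As in~\cite{vdB}, fixed-point numbers of polylogarithmic length suffice: the inequalities above tolerate rounding of the step lengths and stored values to multiples of $M^{-O(1)}$.

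\section{Decremental $2$-reachability from fixed roots}
\label{sec:single}

We maintain a reduction of $G$, and after each deletion we contract weak sets of $H$ until none is left. By Lemma~\ref{lem:red}, the active non-roots are then exactly the $2$-reachable vertices. The problem is to find the weak sets.

\subsection{Filters}

The \emph{weight} $\omega(v)$ of a non-root $v$ is one plus its initial in-degree. Let $W$ be the total weight. The in-degree of $v$ in $H$ is always less than $\omega(v)$.

The \emph{scales} are the powers of two $\nu$ with $1\le\nu<2W$. For each scale we draw $\Theta((W/\nu)\log m)$ independent samples from the non-roots, with probabilities proportional to weight. The number of samples is a power of two, and we place them at the leaves of a complete binary tree. Each node $P$ of this tree is a \emph{filter}. Its \emph{terminals} are the samples below it, and $\tau$ denotes the number of leaves below it.

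A filter has a \emph{domain} $A$ of active vertices. A vertex joins $A$ when it is \emph{admitted}, and leaves only when it becomes inactive. The top filter admits all active non-roots at the start. A filter may \emph{capture} a vertex of its domain, and then both of its children admit that vertex.

For a sufficiently large constant $c_0$, filter $P$ uses
\[
\mu=\frac{1}{c_0\,\nu\log^2m},\qquad K=\frac{\tau}{\mu^2},
\]
so that $L=O(\log m)$. Its network is built as follows.
\begin{itemize}
\item Each $v\in A$ is a node, with a \emph{floor arc} $(v,g)$ of capacity $K$. Until it is captured, $v$ has a \emph{supply arc} $(g,v)$ of capacity $\omega(v)/(10\nu)$. If $v$ is a terminal, it has one \emph{demand arc} $(v,g)$, of capacity $3/2$ and offset $1$.
\item Each vertex $u$ that lies in $A$, or has an edge of $H$ into $A$, has a \emph{hub}. A hub is kept for as long as $u$ is active, even if it becomes empty. It is a 2--3 tree whose leaves are the edges of $H$ from $u$ into $A$. Its nodes belong to the network. \emph{Tree arcs} of capacity $K$ lead from each node to its children, and from each leaf to the head of its edge.
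\item The \emph{source} of the hub of $u$ is the node $u$ if $u\in A$, and is $g$ otherwise. A nonempty hub has a \emph{hub arc} of capacity $1$ from its source to its root.
\end{itemize}
Let $h=O(\log m)$ bound the number of arcs on a path from the root of a hub to a node of $A$. We use the following observation twice.

\begin{lemma}\label{lem:closed}
Let $Z$ be a node set with $g\notin Z$ and $Z\cap A\neq\emptyset$. If no tree arc and at most one hub arc enters $Z$, then $Z\cap A$ is weak in $H$.
\end{lemma}
\begin{proof}
If $u\in N^-_H(Z\cap A)$, then the root of the hub of $u$ lies in $Z$, since no tree arc enters $Z$. Its source does not. So the hub arc of $u$ enters $Z$.
\end{proof}

An insertion, deletion or concatenation in 2--3 trees changes $O(\log m)$ nodes. We treat each changed internal node, and each of its ancestors, as deleted and created anew. \emph{A new internal node receives the largest potential among its children.} The network is updated as follows.
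\begin{description}
\item[Admitting $v$.] Create the node $v$ with potential $0$, and its floor, supply and demand arcs. Create an empty hub for $v$, or make $v$ the source of its existing hub. For each edge $(u,v)$ of $H$, add a leaf of potential $0$ to the hub of $u$, creating that hub if needed.
\item[Capturing $v$.] Delete its supply arc. We do this only when the estimated tension of that arc is at least $9/40$, so that $y(v)\ge1/5$.
\item[Deleting an edge or an isolated vertex of $H$.] Delete its leaf, or its node and empty hub, if present.
\item[Contracting $(a,w)$.] If both $a$ and $w$ have hubs, concatenate them into the hub of $a$. Then, if $w\in A$, delete the leaves of the edges entering $w$, and the node $w$. If only $w$ has a hub, just rename it as the hub of $a$. In this last case neither vertex is in $A$, so the network does not change.
\end{description}
Apart from these updates, only $\mathsf{Balance}$ touches the network.

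\begin{lemma}\label{lem:budget}
A filter admits vertices of total weight at most $160\nu\tau$, and its network undergoes $O(\nu\tau\log m)$ insertions and deletions. If $\Omega$ is the total weight it has captured so far, then at all times
\begin{equation}\label{eq:budget}
\cost(y)+\frac{\Omega}{50\nu}\ \le\ \frac32\tau+\frac1{20}\tau .
\end{equation}
All its calls to $\mathsf{Balance}$ decrease $\Phi$ by $O(\tau)$ in total.
\end{lemma}
\begin{proof}
We use induction from the top filter down. The top filter admits weight at most $W\le\nu\tau$. Any other filter has a parent with $2\tau$ leaves, which by~\eqref{eq:budget} captures weight at most $50\nu\cdot1.55\cdot2\tau\le160\nu\tau$.

The number of hubs and leaves ever created is linear in the admitted weight. Each leaf is inserted and deleted at most once, and each concatenation destroys a hub. So the number $U$ of insertions and deletions of nodes and arcs is $O(\nu\tau\log m)$. For large $c_0$ we get $\mu(L+1)U\le\tau/20$.

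We prove~\eqref{eq:budget} by induction on time. Before an update, $\cost(y)\le2\tau$, so every arc of capacity $K$ has tension at most $\xi=2\tau/K=2\mu^2$. Consequently every source has potential at least $-\xi$. Also, every node below the root $r$ of a hub, including the heads of its edges, has potential at most $y(r)+h\xi$.

New tree, floor and supply arcs have tension at most $0$, and so cost nothing. Making a newly admitted vertex the source of its hub changes no tension. New demand arcs cost at most $3\tau/2$ altogether. It remains to consider the hub arcs.

After a leaf is inserted or deleted, the new root has potential at most $\max\{0,y(r)+h\xi\}$, where $r$ is the old root; if the hub was empty, it has potential $0$. The cost of the hub arc therefore grows by at most $(h+1)\xi$.

Now consider the concatenation for $(a,w)$. Let $\ell_a$ and $\ell_w$ be the costs of the two hub arcs, taken as $0$ for an empty hub. Let $p$ be the potential of the source of the hub of $a$. The root of that hub has potential at most $p+\ell_a$. The source of the hub of $w$ has potential at most $p+\ell_a+h\xi$. Indeed, if $w\in A$ then $w$ lies below the root of the hub of $a$, and otherwise that source is $g$ and $0\le p+\xi$. So every node of either hub has potential at most $p+\ell_a+\ell_w+2h\xi$, and so does the new root. The new hub arc thus costs at most $2h\xi$ more than the two old ones together.

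Since $2h\xi\le\mu$, each tree operation raises the cost by at most $\mu$. Capturing $v$ lowers it by at least $\omega(v)/(50\nu)$. So the updates change the cost by at most $3\tau/2+\mu U-\Omega/(50\nu)$ in total. By~\eqref{eq:psi}, they change $\Phi$ by at most this amount plus $\mu L$ per deleted arc. $\mathsf{Balance}$ does not increase $\Phi$, and the cost exceeds $\Phi$ by at most $\mu L$ per current arc. Adding up gives~\eqref{eq:budget}. Finally $\Phi\ge-\mu LU$ always, which gives the last claim.
\end{proof}

A filter is \emph{settled} if its potentials are balanced and no supply arc has estimated tension $9/40$ or more. In a settled filter, every vertex with potential at least $1/4$ has been captured. The next two lemmata say that a light minimal weak set passes through every filter that has a terminal in it, and that the last filter raises no false alarm.

\begin{lemma}\label{lem:pass}
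Let $Y\subseteq A$ be a minimal weak set of $H$ with $\omega(Y)\le\nu$ that contains a terminal $t$ of a settled filter. Then this filter has captured all of $Y$.
\end{lemma}
\begin{proof}
Let $a$ be the in-neighbor of $Y$. Let $Z$ consist of $Y$, the leaves of all edges with head in $Y$, and all ancestors of those leaves in their hubs. The only arcs entering $Z$ are the hub arc of $a$ and supply arcs, the latter of total capacity at most $1/10$. The number $k$ of arcs incident to $Z$ is $O(\nu\log m)$, so $\mu k\le1/100$.

For $\theta\in[1/4,1/2]$, let $Z_\theta=\{z\in Z:y(z)<\theta\}$. Choose $\theta$ uniformly at random. An arc $(p,q)$ inside $Z$ with $y(p)>y(q)$ enters $Z_\theta$ with probability at most $4(y(p)-y(q))$. By~\eqref{eq:flow} it carries flow at most $\mu/(y(p)-y(q))$. So we can fix $\theta$ such that the arcs from $Z\setminus Z_\theta$ to $Z_\theta$ carry at most $4\mu k\le0.04$ in total.

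Let $\chi=1$ if the hub arc of $a$ enters $Z_\theta$, and $\chi=0$ otherwise. Then $x^{\rm in}(Z_\theta)\le\chi+0.14$, and~\eqref{eq:bal} gives
\[
x^{\rm out}(Z_\theta)\ \le\ \frac{1.01\,(\chi+0.14)+0.0001}{0.99}\ <\ \chi+0.2 .
\]
If $t$ were in $Z_\theta$, its demand arc would have positive tension and carry $3/2$ out of $Z_\theta$. So $t$ lies in $Z'=Z\setminus Z_\theta$. Every arc from $Z_\theta$ to $Z'$ has positive tension, and so carries its full capacity. Hence these arcs include no tree arc and at most $\chi$ hub arcs. From outside $Z$, no tree arc and at most $1-\chi$ hub arcs enter $Z'$.

By Lemma~\ref{lem:closed}, $Z'\cap A\subseteq Y$ is weak, and by minimality it equals $Y$. So all of $Y$ has potential at least $\theta\ge1/4$.
\end{proof}

\begin{lemma}\label{lem:leaf}
When a leaf filter captures its terminal $t$, some weak set of $H$ contains $t$ and lies in $A$. Such a set can be found in $O(\nu\log m)$ time.
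\end{lemma}
\begin{proof}
Suppose that there is none, and let $\beta=\min\{y(t),1\}\ge1/5$. By Lemma~\ref{lem:closed}, for each $\theta\in(0,\beta]$ the tree and hub arcs entering $\{z:y(z)\ge\theta\}$ have total capacity at least $2$. Integrating over $\theta$, these arcs cost at least $2\beta$. The demand arc costs $\frac32(1-\beta)$. So $\cost(y)\ge3/2+1/10$, which contradicts~\eqref{eq:budget} with $\tau=1$.

To find the set, take the $O(\nu)$ edges with head in $A$. Treat their tails outside $A$ as sources, and give all vertices except $t$ unit capacity. Two searches for an augmenting path to $t$ yield a minimum cut, and its sink side is the required set.
\end{proof}

\subsection{The Algorithm}

Initially all reachable vertices are active. We draw the samples, fill the top filters, and run the loop of $\mathsf{RootedDelete}$. A filter becomes \emph{pending} whenever its network is updated. Changes to $H$ are applied to all filters at once, and only the calls to $\mathsf{Balance}$ are deferred. Reachability from $R$ is maintained by Theorem~\ref{thm:scc}.

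\begin{algorithm}[h]
\DontPrintSemicolon
Delete $e$, and all edges whose tails have become unreachable, from $G$ and $H$.\;
Deactivate the active vertices that have become unreachable.\;
\While{some filter $P$ is pending}{
Clear the mark of $P$ and run $\mathsf{Balance}$ on it.\;
Capture each vertex whose supply arc has estimated tension at least $9/40$, and admit it to the children of $P$, if any.\;
\If{$P$ is a leaf and has just captured its terminal}{
Find a weak set by Lemma~\ref{lem:leaf} and contract it by Lemma~\ref{lem:red}.\;}
}
\caption{$\mathsf{RootedDelete}(e)$}
\end{algorithm}

\begin{lemma}\label{lem:correct}
With high probability, $H$ has no weak set after the initialization and after each call to $\mathsf{RootedDelete}$.
\end{lemma}
\begin{proof}
The sequence of graphs $G$ is fixed in advance. By Lemma~\ref{lem:canonical}, all sets that could ever be minimal weak sets belong to a family of size $m^{O(1)}$ that is independent of the samples. For $Y$ in this family, take the scale with $\nu/2<\omega(Y)\le\nu$. Each sample at that scale falls in $Y$ with probability more than $\nu/(2W)$. So with high probability every such $Y$ contains a sample of its scale.

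Suppose that the loop ends while $H$ has a minimal weak set $Y$, and let $t\in Y$ be such a sample. All filters are settled, and $Y$ lies in the domain of the top filter. Apply Lemma~\ref{lem:pass} to each filter on the way down to the leaf of $t$. It follows that this leaf has captured $t$. But at that moment a weak set containing $t$ was contracted, so $t$ is not active. This is a contradiction.
\end{proof}

\subsection{Running time}

By Lemmata~\ref{lem:balance} and~\ref{lem:budget}, with $M=\Theta(\nu\tau\log m)$ and $D/\mu=O(\nu\tau\log^2m)$, a filter takes $\nu\tau\,m^{o(1)}$ time. This includes the single use of Lemma~\ref{lem:leaf} at a leaf. Over one level of one tree, the values $\nu\tau$ sum to $O(W\log m)$. There are $O(\log m)$ levels and $O(\log m)$ scales, so all filters together take $Wm^{o(1)}$ time.

We must also find the filters affected by a change to $H$. Anchors are kept by disjoint set union. Each edge has a list of its leaves, and each vertex has a list of the domains that contain it. Each active vertex also has a dictionary of its hubs, indexed by filter. To contract $(a,w)$ we merge the two dictionaries, moving the entries of the one that has accumulated fewer hubs over its history. Collisions identify the filters that need a concatenation, and the renaming of the other hubs is implicit. Each hub is moved $O(\log m)$ times, so this work is within the same bound.

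\begin{theorem}\label{thm:single}
Let $G$ be a digraph with $N\le m^{O(1)}$ vertices and edges, and let $R$ be a set of roots. With high probability, the set of $2$-reachable vertices can be maintained explicitly under edge deletions in $Nm^{o(1)}$ total time.
\end{theorem}

\begin{corollary}\label{cor:single}
Within the same bounds we can maintain, for a fixed vertex $r$, the set of vertices that are $2$-edge-connected to $r$.
\end{corollary}
\begin{proof}
Replace each vertex $v$ by two vertices $v_1,v_2$. Replace each edge $e=(u,v)$ by a vertex $z_e$, with edges from $u_1,u_2$ and to $v_1,v_2$. Take $R=\{r_1,r_2\}$. Two edge-disjoint paths from $r$ to $v$ can be routed through different copies of their vertices, until both end at $v_1$. Conversely, two paths that share only $v_1$ use different vertices $z_e$. So $\lambda_G(r,v)\ge2$ if and only if $v_1$ is $2$-reachable. Do the same in the reverse graph.
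\end{proof}

\section{Decremental algorithm for $2$-edge-connected blocks}
\label{sec:blocks}

We now let $G$ be the input digraph. We will run Corollary~\ref{cor:single} once for each block, on a small graph that stands in for $G$.

We maintain the SCCs by Theorem~\ref{thm:scc}, and delete every edge as soon as its ends lie in different SCCs. When an SCC breaks, we find these edges by scanning all parts but the one of largest total degree, for $O(m\log m)$ time overall. Such an edge never again lies on a path between strongly connected vertices, so blocks and separating edges are unaffected. From now on, \emph{every edge of $G$ lies on a cycle}.

\subsection{Auxiliary graphs}

We keep a collection of \emph{auxiliary graphs}, initially just $G$. Their nodes are either \emph{ordinary}, that is, vertices of $G$, or \emph{auxiliary}. Each vertex of $G$ is ordinary in exactly one graph of the collection. An edge of an auxiliary graph is either a \emph{copy} of an edge of $G$, which dies with that edge, or one of the two parallel edges of a \emph{bundle}. A bundle stands for a set of earlier edges, and both of its edges die when all of those have died.

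Let $X$ be a set of nodes of an auxiliary graph $J$ that is entered by at most one edge. Such an edge must be a copy. \emph{Splitting} $J$ at $X$ replaces it by two graphs.
\begin{itemize}
\item In the first, $X$ is merged into one new auxiliary node, and the edges inside $X$ are discarded.
\item In the second, the complement of $X$ is merged into one new auxiliary node $o$, and the edges inside the complement are discarded. For each $x\in X$ that has edges to $o$, those edges are replaced by one bundle.
\end{itemize}
Splitting at a set that is \emph{left} by at most one edge is the mirror image. For the analysis, a graph that has been split continues to exist, and continues to lose edges as they die.

\begin{lemma}\label{lem:aux}
Let $J$ be an auxiliary graph, and let $u,v$ be ordinary in $J$. At all times after $J$ is created:
(i) every edge of $J$ lies on a cycle;
(ii) $\min\{2,\lambda_J(u,v)\}=\min\{2,\lambda_G(u,v)\}$;
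(iii) if $J$ has a copy of $e$ that lies on all paths from $u$ to $v$ in $J$, then $e$ lies on all such paths in $G$.
\end{lemma}
\begin{proof}
It suffices to compare $J$ with a graph $J'$ produced by splitting it. By symmetry let at most one edge $f$ enter $X$. Walks of $J$ project to walks of $J'$, and a projected walk uses a copy only if the original walk does. This gives (i) and (iii).

The new node of $J'$ has in-degree or out-degree at most one. Of two edge-disjoint paths between ordinary vertices, at most one passes through it. Hence bundling does not change $\min\{2,\lambda(u,v)\}$, and we may ignore it. Edge-disjoint paths of $J$ project to edge-disjoint walks of $J'$. For the converse, we lift the one path that passes through the new node.

In the first graph, this path enters by $f$ and leaves by an edge $(x,y)$ with $x\in X$. That edge lies on a cycle of $J$. The cycle last enters $X$ before $x$ through $f$, and so it contains a path inside $X$ from the head of $f$ to $x$. In the second graph, the path enters $o$ by an edge $(x,y)$ and leaves by $f$. A cycle through $(x,y)$ first returns to $X$ through $f$, and so it contains a path outside $X$ from $y$ to the tail of $f$. In both cases the added edges are not in $J'$, so the lifted paths remain edge-disjoint.
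\end{proof}

A bundle may stand for many edges, and we cannot afford to list them. Instead we keep a growing circuit of OR gates whose inputs are the edges of $G$. Every edge of an auxiliary graph points to a gate, and dies when that gate turns false. Each gate counts its true inputs and has a list of the gates and edges that depend on it. Propagating all deletions then takes time linear in the size of the circuit.

Every node stores its outgoing edges in a 2--3 tree, and its incoming edges in another. Each internal tree node has a gate, the OR of the gates of its children, which is created anew whenever its subtree changes. Old gates remain in the circuit. An endpoint of an edge is found by climbing to the root of the corresponding tree.

Let $\Lambda$ be a sufficiently large constant multiple of $\log m$. The \emph{size} of a node set $X$ is
\[
s(X)=\Lambda|X|+\text{(number of edges with both ends in $X$)}.
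\]

\begin{lemma}\label{lem:split}
A graph can be split at $X$ in $O(s(X)\log m)$ time.
\end{lemma}
\begin{proof}
Let at most one edge enter $X$. Scanning the incoming edges of $X$ lists that edge and all edges inside $X$. Remove the latter from their trees. The outgoing tree of each $x\in X$ now holds exactly its edges to the complement, so the gate at its root is the gate for the bundle of $x$. Build the second graph explicitly from the nodes of $X$, the removed edges, the bundles and a new copy of the entering edge. Obtain the first graph in place, by concatenating the outgoing trees of $X$.
\end{proof}

\subsection{Separating two vertices}

Let $u,v$ be ordinary in $J$ and not $2$-edge-connected. A \emph{side} is a node set that contains exactly one of $u,v$, and is entered by at most one edge or left by at most one edge. A side exists by Menger's theorem, and the complement of a side is a side. Let $s^*$ be the smallest size of a side. The next lemma adapts the local search of~\cite{Forster}.

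\begin{lemma}\label{lem:local}
With high probability, a side of size at most $8s^*$ can be found in $O(s^*\log^2m)$ time.
\end{lemma}
\begin{proof}
For $B=\Lambda,2\Lambda,4\Lambda,\dots$ we run $O(\log m)$ trials of each of four kinds, obtained by exchanging $u$ with $v$ and by reversing the graph. We stop at the first success. We describe the kind that succeeds, with probability at least $1/2$, if there is a set $X$ with $u\in X$, $v\notin X$, $s(X)\le B$, and at most one entering edge.

Search backward from $u$. Charge $\Lambda$ units to each node visited, and one unit to the head of each edge scanned. If the search is exhausted with fewer than $4B$ units and without visiting $v$, return the visited set. If it visits $v$, stop and let $z=v$. Otherwise stop once $4B$ units have been charged, and let $z$ be the owner of a uniformly random unit. The nodes of $X$ own at most $B+1\le2B$ units, so $z\notin X$ with probability at least $1/2$.

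Temporarily reverse the search tree path from $z$ to $u$, and search backward from $u$ again. If this search is exhausted within $B$ units and without visiting $v$, return the visited set. Reversing a path lowers the number of edges entering any set by at most one, so a returned set is a side. If $z\notin X$, then no edge enters $X$ after the reversal, and the trial succeeds.

With high probability we stop no later than the first $B\ge s^*$, and this $B$ is less than $2s^*$. A trial takes $O(B\log m)$ time.
\end{proof}

Procedure $\mathsf{Separate}(u,v)$ finds a side by Lemma~\ref{lem:local} and splits $J$ at it. By Lemma~\ref{lem:aux}, a split never divides a block. Each split divides a set of ordinary vertices, so there are at most $n-1$ splits.

\begin{lemma}\label{lem:total}
With high probability, all calls to $\mathsf{Separate}$ take $m\log^{O(1)}m$ time in total. The same bound holds for the number of nodes, edges and gates ever created.
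\end{lemma}
\begin{proof}
Consider $\Psi=\sum_J s(J)\ln s(J)$, summed over the current collection, where $s(J)$ is the size of the node set of $J$. Initially $\Psi=O(m\log^2m)$, and deletions do not increase it. All sizes are $m^{O(1)}$, so the derivative of $s\ln s$ is $O(\log m)$.

Suppose that $J$ is split at $X$. Put $a=s(X)$ and $b=s(J)-a$. The complement of $X$ is a side, so $b\ge s^*\ge a/8$. Hence
\[
(a+b)\ln(a+b)-a\ln a-b\ln b\ \ge\ a\ln(1+b/a)\ \ge\ a\ln(9/8).
\]
The two new graphs have sizes at most $b+\Lambda$ and $a+2|X|+\Lambda+1$, where $|X|\le a/\Lambda$. So $\Psi$ drops by at least
\[
a\ln(9/8)-(2a/\Lambda+2\Lambda+1)\cdot O(\log m)\ \ge\ a/10-O(\log^2m),
\]
by the choice of $\Lambda$. Summing over the splits gives $\sum s(X)=O(m\log^2m)$. Now apply Lemmata~\ref{lem:split} and~\ref{lem:local}, noting that $s^*\le s(X)$. Removing a dead edge costs another $O(\log m)$ time and gates.
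\end{proof}

\subsection{The Algorithm}

Between deletions, the ordinary vertices of each auxiliary graph form exactly one block. Each block with at least two vertices has a \emph{root} $r$ and a \emph{monitor}. The monitor runs Corollary~\ref{cor:single} for $r$ on a private snapshot of the auxiliary graph, taken when $r$ was chosen. The snapshot is never split, but it loses its edges as their gates turn false. Edges that die in the same round are passed to it in a fixed order, so its update sequence is independent of its own samples. By Lemma~\ref{lem:aux}, the monitor reports exactly which vertices leave the block of $r$ in $G$.

We initialize by calling $\mathsf{Rebuild}(G)$. Its first line uses the linear-time algorithm of~\cite{GILP} on each SCC, with parallel edges subdivided. For its second line we keep, in each auxiliary graph, one representative of each block. These lists are updated by scanning $X$ at each split.

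\begin{algorithm}[h]
\DontPrintSemicolon
Compute the blocks of the ordinary vertices of $J$.\;
While representatives $u,v$ of two of these blocks are in the same auxiliary graph, call $\mathsf{Separate}(u,v)$.\;
For each of these blocks that has at least two vertices, choose a uniformly random root in it and start a monitor.\;
\caption{$\mathsf{Rebuild}(J)$}
\end{algorithm}

\begin{algorithm}[h]
\DontPrintSemicolon
Delete $e$, and the edges that now join different SCCs, from $G$.\;
Propagate through the gates, and remove the dead edges from the auxiliary graphs and the snapshots.\;
\ForEach{root $r$ whose monitor reports that a nonempty set $S$ has left its block}{
For each $v\in S$ that is still in the graph of $r$, call $\mathsf{Separate}(r,v)$.\;
Call $\mathsf{Rebuild}$ on each resulting graph that does not contain $r$.\;
}
\caption{$\mathsf{DeleteEdge}(e)$}
\end{algorithm}

After line 4 of $\mathsf{DeleteEdge}$, the graph of $r$ contains no vertex of $S$. It contains all other vertices of the old block, since splits do not divide blocks. So its ordinary vertices are the new block of $r$. $\mathsf{Rebuild}$ restores the invariant for the other graphs. Each monitor is started on a different block, and the blocks that ever exist form a laminar family. Thus there are $O(n)$ monitors, and with high probability all of them are correct.

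\begin{lemma}\label{lem:rebuild}
With high probability, every vertex $v$ is an ordinary vertex in $O(\log m)$ calls to $\mathsf{Rebuild}$.
\end{lemma}
\begin{proof}
Let $Q_1,Q_2,\dots$ be the blocks of $v$ at these calls, and let $r_i$ be the root chosen in $Q_i$. Then $Q_{i+1}\subseteq Q_i\setminus\{r_i\}$. Consider all present and future blocks that contain more than half of $Q_i$. Any two of them intersect, and blocks only split, so they are nested. They are determined by the deletion sequence. Whatever the earlier random choices, $r_i$ lies in the smallest of them with probability more than $1/2$. In that case $Q_{i+1}$ is not one of them, so $|Q_{i+1}|\le|Q_i|/2$. This can happen at most $\log_2n$ times, and a Chernoff bound finishes the proof.
\end{proof}

Apart from its calls to $\mathsf{Separate}$, a call to $\mathsf{Rebuild}$ costs $m^{o(1)}$ time per node and edge involved, including the entire future work of its monitors. A node or edge belongs to one graph of the collection at a time, and the set of ordinary vertices of that graph only shrinks. So all calls in which it takes part share an ordinary vertex, and there are $O(\log m)$ of them by Lemma~\ref{lem:rebuild}. Together with Lemma~\ref{lem:total}, this gives our main result.

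\begin{theorem}\label{thm:blocks}
The $2$-edge-connected blocks of a digraph with $m$ edges can be maintained explicitly under any sequence of edge deletions in $m^{1+o(1)}$ total time. The output and the time bound are correct with high probability.
\end{theorem}

\section{$2$-edge- and $2$-vertex-connectivity queries}
\label{sec:queries}

Each vertex stores the name of its auxiliary graph, and a split renames only the vertices in $X$. Two vertices are $2$-edge-connected if and only if they store the same name. Grouping the vertices by name lists the blocks in $O(n)$ time.

For witnesses we record the splits in a binary tree whose leaves are the current auxiliary graphs. Each internal node stores the edge of $G$ whose copy was the only edge entering, or the only edge leaving, the set $X$ of that split, if there was one. The tree changes only by leaf insertions, so it supports nearest common ancestor queries in constant time~\cite{CH}.

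Let $u$ and $v$ be in different blocks. If they are in different SCCs, we report this. Otherwise, the nearest common ancestor of their leaves is a split of a graph $J$ in which both were ordinary, at a set that contains exactly one of them. By Lemma~\ref{lem:aux}(ii), they are still strongly connected in $J$. So the stored edge exists, is alive, and lies on all paths of $J$ in one of the two directions. By Lemma~\ref{lem:aux}(iii), it is a separating edge in $G$.

For vertex connectivity we use random vertex subsets, a device familiar from connectivity labeling~\cite{IN}. For $S\subseteq V$, let $G_S$ be obtained by replacing each $x\in S$ with an edge $(x^-,x^+)$, where $x^-$ takes the incoming edges of $x$ and $x^+$ the outgoing ones. We apply Theorem~\ref{thm:blocks} to $G_S$ for $S=\emptyset$ and for $O(\log n)$ uniformly random sets $S$. With high probability, for all distinct $u,v,x$, one of these sets contains $x$ but neither $u$ nor $v$.

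By Menger's theorem, strongly connected vertices $u,v$ are $2$-vertex-connected if and only if they have no separating edge and no separating vertex. For $u,v\notin S$, their separating edges in $G_S$ correspond exactly to their separating edges in $G$ and their separating vertices in $S$. So $u$ and $v$ are $2$-vertex-connected if and only if they are $2$-edge-connected in every chosen $G_S$ with $u,v\notin S$. A failed test supplies the witness.

\begin{theorem}\label{thm:queries}
With high probability, any sequence of edge deletions in a digraph with $n$ vertices and $m$ edges can be processed in $m^{1+o(1)}$ total time so that, at any moment, we can
\begin{enumerate}
\item[(a)] test in $O(1)$ time whether two vertices are $2$-edge-connected;
\item[(b)] list the $2$-edge-connected blocks in $O(n)$ time;
\item[(c)] test in $O(\log n)$ time whether two vertices are $2$-vertex-connected.
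\end{enumerate}
For strongly connected query vertices, a negative answer comes with a separating edge in (a), and with a separating edge or vertex in (c).
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BPW}
A.~Bernstein, M.~Probst, and C.~Wulff-Nilsen.
Decremental strongly-connected components and single-source reachability in near-linear time.
In \emph{Proc. STOC}, 2019.

\bibitem{vdB}
J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, S.~Meierhans, M.~Probst Gutenberg, and S.~Sachdeva.
Almost-linear time algorithms for decremental graphs: Min-cost flow from duality.
In \emph{Proc. FOCS}, 2024. Full version: arXiv:2407.10830.

\bibitem{Cen}
R.~Cen, J.~Li, D.~Nanongkai, D.~Panigrahi, K.~Quanrud, and T.~Saranurak.
Minimum cuts in directed graphs via partial sparsification.
In \emph{Proc. FOCS}, 2021.

\bibitem{CHILP}
S.~Chechik, T.~D. Hansen, G.~F. Italiano, V.~Loitzenbauer, and N.~Parotsidis.
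Faster algorithms for computing maximal 2-connected subgraphs in sparse directed graphs.
In \emph{Proc. SODA}, 2017.

\bibitem{CKLMP}
L.~Chen, R.~Kyng, Y.~P. Liu, S.~Meierhans, and M.~Probst Gutenberg.
Almost-linear time algorithms for incremental graphs: Cycle detection, SCCs, $s$-$t$ shortest path, and minimum-cost flow.
In \emph{Proc. STOC}, 2024.

\bibitem{CH}
R.~Cole and R.~Hariharan.
Dynamic LCA queries on trees.
\emph{SIAM J. Comput.}, 34(4):894--923, 2005.

\bibitem{FLSW}
H.~Fleischmann, J.~Li, T.~Saranurak, and B.~Wang.
Directed global minimum cut in almost-linear time.
arXiv:2610.10898, 2026.

\bibitem{Forster}
S.~Forster, D.~Nanongkai, T.~Saranurak, L.~Yang, and S.~Yingchareonthawornchai.
Computing and testing small connectivity in near-linear time and queries via fast local cut algorithms.
In \emph{Proc. SODA}, 2020.

\bibitem{GGI}
L.~Georgiadis, K.~Giannis, and G.~F. Italiano.
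Faster dynamic 2-edge connectivity in directed graphs.
In \emph{Proc. ESA}, 2025.

\bibitem{GHIKP}
L.~Georgiadis, T.~D. Hansen, G.~F. Italiano, S.~Krinninger, and N.~Parotsidis.
Decremental data structures for connectivity and dominators in directed graphs.
In \emph{Proc. ICALP}, 2017.

\bibitem{GIK}
L.~Georgiadis, G.~F. Italiano, and E.~Kosinas.
Computing the 3-edge-connected components of directed graphs in linear time.
In \emph{Proc. FOCS}, 2024.

\bibitem{GILP}
L.~Georgiadis, G.~F. Italiano, L.~Laura, and N.~Parotsidis.
2-edge connectivity in directed graphs.
In \emph{Proc. SODA}, 2015.

\bibitem{GIP16}
L.~Georgiadis, G.~F. Italiano, and N.~Parotsidis.
Incremental 2-edge-connectivity in directed graphs.
In \emph{Proc. ICALP}, 2016. arXiv:1607.07073.

\bibitem{GKKPP}
L.~Georgiadis, E.~Kipouridis, E.~Kosinas, C.~Papadopoulos, and N.~Parotsidis.
Computing the $(k+2)$-edge-connected components in $k$-edge-connected digraphs in subquadratic time.
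In \emph{Proc. ICALP}, 2026.

\bibitem{IN}
R.~Izsak and Z.~Nutov.
A note on labeling schemes for graph connectivity.
\emph{Inf. Process. Lett.}, 112:39--43, 2012.

\bibitem{Quanrud}
K.~Quanrud.
Approximating directed connectivity in almost-linear time.
arXiv preprint, 2025.

\bibitem{RZ}
L.~Roditty and U.~Zwick.
Improved dynamic reachability algorithms for directed graphs.
\emph{SIAM J. Comput.}, 37(5):1455--1471, 2008.

\end{thebibliography}
\end{document}
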